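\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\at}{{\overline{10}}}
\newcommand{\bd}{\bar\delta}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}

\begin{document}

\title{\bf The pentaquark width and the polarized sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2 MeV estimate of the $\Theta^+$ width rests on the five-quark components of
mean-field wave functions. I derive a sum rule for the same matrix element, valid
for any odd number of colours and with all Fock components included. Its antiquark
part is proportional to the helicity moment $\Delta\bar u-2\Delta\bar d$ of the
proton. At large $N_c$ the whole coupling is expressed through parton distributions
and obeys a lower bound that does not depend on the number of pairs. The small
published width involves a cancellation which needs a negative
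$\Delta\bar u-2\Delta\bar d$, whereas the measured value is positive. Any five-quark
wave function of the published form that reproduces the central measured value gives
more than 2.2 MeV. With the published proportions of scalar and pseudoscalar pairs it
gives more than 14 MeV. Like the original estimate, these numbers use the $SU(3)$
symmetric coupling at zero momentum transfer.
\end{abstract}

\section{Experimental situation}

The $\Theta^+$ baryon, predicted near 1530 MeV in Ref.~\cite{DPP}, has not been
established; see Ref.~\cite{Odyssey} for a review. The searches do show that it can
only be extremely narrow. DIANA reports $\Gamma_\Theta=0.34\pm0.10$ MeV~\cite{DIANA}.
Belle sees no signal and finds $\Gamma_\Theta<0.64$ MeV~\cite{Belle}. The E19
experiment at J-PARC, with the help of a production model, finds
$\Gamma_\Theta<0.36$ MeV for spin-parity $1/2^+$~\cite{E19}.

Diakonov~\cite{D06} argued that so small a width is natural in the Relativistic Mean
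Field Approximation (RMFA). In the infinite momentum frame the axial charge conserves
the number of partons, so the decay proceeds only through the small Fock components
of the nucleon that contain antiquarks. The five-quark ($5Q$) calculation of Diakonov
and Petrov~\cite{DP05}, refined by Lorc\'e~\cite{L06}, gives about 2 MeV. Lorc\'e
later added the leading $7Q$ diagrams~\cite{L7Q} and estimated the effect of the
momentum transfer~\cite{Lq}. A different method, the expansion in the angular velocity
of a soliton at rest, gives 0.71 MeV~\cite{LKG}. That method has also been used to
relate the width to the total quark spin in the proton~\cite{YKG}, which is the
closest precedent I know for what follows. None of these works ties the width to the
antiquark distributions.

Those distributions are now known much better than in 2006, largely from $W$
production at RHIC~\cite{STAR}. The JAM analysis~\cite{JAM} gives
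$\Delta\bar u=0.044(17)$ and $\Delta\bar d=-0.056(24)$ for the helicities integrated
over $x>0.01$ at $Q^2=4\,{\rm GeV}^2$. I shall need the combinations
\beq
\bd\equiv\Delta\bar u-2\Delta\bar d=0.156\pm0.051,\qquad
\delta\equiv\Delta u-2\Delta d\approx1.34 .
\label{data}\eeq
Here $\Delta u$ and $\Delta d$ count quarks only, and the errors have been added in
quadrature. First moments of helicity distributions do not evolve at leading order, so
I compare these numbers directly with the model, neglecting the region $x<0.01$. A
positive $\Delta\bar u-\Delta\bar d$ had been predicted from the soliton at
rest~\cite{DPPPW}.

It turns out that $\bd$ is, up to normalization, one of the two terms in the $\Theta^+$
decay amplitude.

\section{A sum rule for the exotic coupling}

The RMFA starts from a single state in the infinite momentum frame: $N_c$ valence
quarks times a coherent exponential of pairs~\cite{PP,DP05}. A baryon is obtained by
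averaging the flavour rotations of this state with a Wigner function, that is, by
projecting it onto an $SU(3)$ multiplet. The mean field acts only on $u$ and $d$
quarks. The unrotated state is therefore {\em non-strange}, by which I mean that it
contains neither $s$ nor $\bar s$. This is the only dynamical property used in this
section.\footnote{I assume a normalizable state with a finite mean square number of
pairs, and a non-zero projection onto the antidecuplet.}

Let $g$ be the axial constant of the $\Theta^+\to K^+n$ transition. I shall show that
\beq
g=\sqrt{\frac{N_c+3}{(N_c+1)(N_c+7)}}\;\frac{\bd+D}{\sqrt\rho}\,.
\label{main}\eeq
Here $\bd$ is the helicity moment (\ref{data}) of the projected, three-flavour proton.
The number $\rho$, with $0<\rho<1$, is a ratio of norms, and $D$ is the contribution of
the axial charge acting on quarks. They are given in eqs.~(\ref{rho}) and (\ref{D}).
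{\bf Eq.~(\ref{main}) includes all Fock components and all exchange diagrams.}

\paragraph{Notation.} Put $N_c=2k+1$ with $k\ge1$. The flavours $u,d,s$ are numbered
$1,2,3$, and the indices $i,j,l$ take the values $1,2$. Define
\beq
q_{fh}=\sum\sigma\,a^\dagger_fa_h,\qquad \bar q_{fh}=\sum\sigma\,b^\dagger_hb_f ,
\eeq
where the sums run over colour, momentum and helicity $\sigma/2$. Let $V_{fh}$ and
$\bar V_{fh}$ be the same operators without the factor $\sigma$. The flavour generators
are $E=V-\bar V$ and the axial charges are $A=q+\bar q$. Each of these operators obeys
$[E_{fh},O_{f'h'}]=\delta_{hf'}O_{fh'}-\delta_{fh'}O_{f'h}$.

In terms of $U(3)$ highest weights, the ``octet'' is $(k+1,k,0)$ and the
``antidecuplet'' is $(k+1,k+1,-1)$. Their dimensions are $d_8=(k+1)(k+3)$ and
$d_\at=(k+3)(k+4)/2$.

Orient the hedgehog so that its component $\Psi$ with helicity $+1/2$ has $T_3=+1/2$.
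Let $\Psi_p$ be the isospin $1/2$ part of $\Psi$. With $P_R$ the projector onto the
multiplet $R$, the baryons are
\beq
p=P_8\Psi_p,\qquad n=E_{21}\,p,\qquad \Theta=-P_\at E_{23}\Psi_p ,
\eeq
and $g=\me{n}{A_{31}}{\Theta}/(\|n\|\,\|\Theta\|)$. In these formulae $\Psi$ may replace
$\Psi_p$. I write $Z_R=\|P_R\Psi_p\|^2$.

I shall repeatedly use the operator $C=\sum_iE_{3i}E_{i3}$. In the representation
$(\ell_1,\ell_2,\ell_3)$, take the isospin multiplet with $U(2)$ weight $(r_1,r_2)$ and
$E_{33}=w$. Writing out the quadratic Casimir operator, one finds on this multiplet
\beq
2C=c(\ell_1,\ell_2,\ell_3)-c(r_1,r_2,w),\qquad c(x,y,z)=x(x+2)+y^2+z(z-2).
\label{C}\eeq
On a doublet with nucleon quantum numbers, $C=0$ in the octet and $C=k+2$ in the
antidecuplet. Hence $\|\Theta\|^2=(k+2)Z_\at$. Every multiplet other than the octet that
contains such a doublet has $\ell_1\ge k+1$, $\ell_2\ge k$ and $\ell_3\le-1$, with sum
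$2k+1$. It therefore has $C\ge k+2$.

\paragraph{The norms.} Split $\Psi_p$ into {\em sectors} in which the quarks form a
representation $\lambda$ and the $m$ antiquarks form the conjugate of a representation
$\lambda'$. As the state is non-strange, both Young diagrams have at most two rows. The
isospins of the quarks and of the antiquarks are $I=(\lambda_1-\lambda_2)/2$ and
$I'=(\lambda'_1-\lambda'_2)/2$. There are two possibilities, for which I define a number
$\mu$:
\beq
\begin{array}{lll}
I=I'+\frac12: & \lambda=\lambda'+(k+1,k), & \mu=\lambda'_2=\frac m2-I',\\[1mm]
I=I'-\frac12: & \lambda=\lambda'+(k,k+1), & \mu=\lambda'_1+1=\frac m2+I'+1 .
\end{array}
\label{mu}\eeq
By the Land\'e formula, the mean value of $I'_3$ is $-I'/3$ in the first case and
$(I'+1)/3$ in the second. Thus $\mu$ is the mean value of $2\bar d-\bar u$ in that
sector of $\Psi_p$.

Let $\Omega_R$ be the probability that the doublet of a given sector belongs to $R$.
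It follows from the usual symmetry of Clebsch--Gordan coefficients. Take the invariant
tensor of unit norm in $\lambda\otimes\bar\lambda'\otimes\bar R$, and let $t_0$ be its
block in which all three indices have $E_{33}=0$. Reading the tensor as the embedding
$R\to\lambda\otimes\bar\lambda'$ gives $2\Omega_R=d_R\|t_0\|^2$. Reading it as the
embedding $\lambda\to\lambda'\otimes R$ gives $d_\lambda\|t_0\|^2=(2I+1)\,\xi_R$. Here
$\xi_R$ is the probability that a state of $\lambda$ with $E_{33}=0$ has $E_{33}=0$ in
both factors.

For the octet $\xi_8=1$, since neither factor has states with $E_{33}<0$. For the
antidecuplet the state has the form $\sum_ix_i\otimes N^*_i+y\otimes\Theta^+$. Here
$N^*_i$ and $\Theta^+$ are unit basis vectors of the antidecuplet, and $y\in\lambda'$ has
$E_{33}=1$ and isospin $I$. The state must be annihilated by $E_{13}$ and $E_{23}$. This
determines $x_i$ from $y$ and gives, by eq.~(\ref{C}),
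\[
(k+2)\sum_i\|x_i\|^2=\me{y}{C}{y}=\mu\,\|y\|^2 .
\]
Therefore $\xi_\at=\mu/(\mu+k+2)$. The construction also shows that each embedding is
unique, and that there is no antidecuplet when $\mu=0$. Since
$d_\lambda=(2I+1)(\lambda_1+2)(\lambda_2+1)/2$, we obtain
\beq
\Omega_8=\frac{(k+1)(k+3)}{(\lambda_1+2)(\lambda_2+1)},\qquad
\rho\equiv\frac{d_8Z_\at}{d_\at Z_8}=\Big\langle\frac{\mu}{\mu+k+2}\Big\rangle .
\label{rho}\eeq
The average is taken with the probabilities of the sectors in the projected proton.
Note also that the non-strange part of $p$ is $\Omega_8\Psi_p$.

\paragraph{The transition.} The vector $X=A_{13}n-A_{23}p$ is an isoscalar of
strangeness $+1$. In the product of the octet with the adjoint representation, only the
antidecuplet contains such a state. So the projector $P_\at$ can be dropped:
\beq
2\me{n}{A_{31}}{\Theta}=\langle X|\Theta\rangle
=-\me{n}{A_{31}E_{23}}{\Psi}+\me{p}{A_{32}E_{23}}{\Psi}.
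\label{X}\eeq
Let $N$ stand for $p$ or $n$. Since $A_{33}\Psi=\bar q_{3j}\Psi=0$, one commutation gives
\beq
\me{N}{A_{3j}E_{i3}}{\Psi}=-\me{N}{q_{ij}+\bar q_{ij}}{\Psi}+\me{N}{E_{i3}\,q_{3j}}{\Psi}.
\label{comm}\eeq

The vector $q_{3j}\Psi$ contains one $s$ quark. Project it orthogonally onto vectors of
the form $\sum_lV_{3l}\Phi_{lj}$ with non-strange $\Phi_{lj}$. What is left over is
annihilated by $V_{13}$ and $V_{23}$ and has $V_{33}=1$, so its quarks form diagrams with
three rows. It drops out of eq.~(\ref{comm}), because flavour rotations preserve $\lambda$
and $N$ contains only diagrams with two rows. Applying $V_{i3}$ to $q_{3j}\Psi$ gives
\[
\sum_lV_{il}\Phi_{lj}=q_{ij}\Psi .
\]
On non-strange states $V_{il}=V_{i3}V_{3l}$. By eq.~(\ref{C}), this $2\times2$ operator
matrix has the eigenvalues $\lambda_1+1$ and $\lambda_2$. It is invertible in every sector
present in $N$, since there $\lambda_2\ge k$.

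Next, $V_{3l}\Phi_{lj}=E_{3l}\Phi_{lj}$ and $\langle N|E_{3l}=0$. The last term of
eq.~(\ref{comm}) therefore equals
\[
\sum_l\me{N}{E_{il}}{\Phi_{lj}}=\me{N}{q_{ij}}{\Psi}-\sum_l\me{N}{\bar V_{il}}{\Phi_{lj}} .
\]
The terms with $q_{ij}$ cancel, and eq.~(\ref{comm}) becomes $-\me{N}{B_{ij}}{\Psi}$ with
\beq
B=\bar q+\bar V\,V^{-1}q .
\eeq
The products are those of $2\times2$ matrices. Eq.~(\ref{X}) now reads
\beq
2\sqrt{(k+2)Z_8Z_\at}\;g=\me{n}{B_{21}}{\Psi}-\me{p}{B_{22}}{\Psi}
=\me{p}{B_{11}-2B_{22}}{\Psi_p}.
\label{gB}\eeq
The last form follows on using $\Psi_p$ for $\Psi$ and $\langle n|=\langle p|E_{12}$. As a
check, the vector charge corresponds to $q\to V$, $\bar q\to-\bar V$. Then $B=0$, as it
must be for a generator taken between different multiplets.

\paragraph{The antiquark term.} Eq.~(\ref{gB}) has the projected proton on one side only,
whereas $\bd$ has it on both sides. To relate the two, single out an antiquark of given
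momentum, colour and helicity by the map $S\Phi=\sum_fb_f\Phi\otimes|\bar f\rangle$. This
map commutes with flavour rotations, so $Sp=P_8S\Psi_p$.

To form an octet with this antiquark, the remaining partons must be in one of the
representations $(k+1,k+1,0)$, $(k+2,k,0)$ or $(k+1,k,1)$. In $S\Psi_p$ they have
$E_{33}=0$, which excludes the third. The first two have exactly the flavour structure of
the sectors with $m=1$ and $I=0,1$, however many pairs they contain.

In either of these, the part of $Sp$ in which the chosen antiquark is $\bar u$ or $\bar d$
equals $\Omega_8S\Psi_p$. Projecting the second side of the matrix element thus supplies
one more factor $\Omega_8$. For $I=1$ we have $\mu=0$, so this representation does not
contribute to the combination $\bar u-2\bar d$. For $I=0$ we have
$\Omega_8=(k+1)/(k+2)$. Summing over the chosen antiquark with the weight $\sigma$ gives
\beq
Z_8\,\bd=\frac{k+1}{k+2}\,\me{p}{\bar q_{11}-2\bar q_{22}}{\Psi_p}.
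\label{anti}\eeq
Define in the same way
\beq
Z_8\,D=\frac{k+1}{k+2}\,\me{p}{(\bar VV^{-1}q)_{11}-2(\bar VV^{-1}q)_{22}}{\Psi_p}.
\label{D}\eeq
Substituting eqs.~(\ref{rho}), (\ref{anti}) and (\ref{D}) into eq.~(\ref{gB}) proves
eq.~(\ref{main}).\footnote{For a general state $D$ can be complex. In the lower bounds
that follow one then takes its real part.}

\section{Lower bound on the $\Theta^+$ width}

I convert $g$ into a width as in Refs.~\cite{DP05,L7Q}:
\beq
\Gamma_\Theta=\left[\frac{g\,(M_\Theta+M_N)}{2F_K}\right]^2\frac{|{\bf p}|}{4\pi}\,
\frac{(M_\Theta-M_N)^2-m_K^2}{M_\Theta^2}\approx108\,g^2\ {\rm MeV},
\label{width}\eeq
with $M_\Theta=1530$, $M_N=940$, $m_K=495$, $F_K=112$ and $|{\bf p}|=254$, all in MeV.

At $N_c=3$ the prefactor in eq.~(\ref{main}) is $\sqrt{3/20}$. By eq.~(\ref{mu}),
$\mu\le m+1$, and $\mu=0$ when $m=0$. Hence $\mu/(\mu+3)\le2m/5$ and $\rho\le2\bar m/5$,
where $\bar m$ is the mean number of antiquarks in the proton. For $\bd>0$ we get the
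following alternative:
\beq
\mbox{either}\quad D<0\qquad\mbox{or}\qquad
g^2\ge\frac3{20}\,\bd^{\,2}\max\Big(1,\frac5{2\bar m}\Big).
\label{alt}\eeq
With the central value (\ref{data}) and $\bar m=0.3$, the admixture advocated in
Ref.~\cite{D06}, the second possibility means $\Gamma_\Theta>3.2$ MeV. A small number of
pairs does not help. Once $\bd$ is fixed by experiment, fewer pairs make the antiquark term
{\em larger}. Only a cancellation against $D$ can make the resonance narrower, and I now
examine $D$ in three cases.

\paragraph{Large $N_c$, any mean field.} Different colours fluctuate independently in the
mean field, and the antiquarks of a hedgehog have zero mean isospin. The resulting standard
counting is all I shall assume: in the normalized state $\Psi_p$,
\beq
m/N_c\to\nu>0,\qquad I'/N_c\to0\qquad\mbox{in mean square}.
\label{count}\eeq
The functions in eq.~(\ref{rho}) are bounded, so $Z_8\to(1+\nu)^{-2}$ and
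$\rho\to\rho_\infty=\nu/(1+\nu)$. In this limit $\rho$ is the number of antiquarks divided
by the number of quarks.

In a given sector, the matrices $V$ and $\bar V$ differ from $(N_c+m)/2$ and $m/2$ by terms
of norm at most $I+1$ and $I'+1$. In the sectors of $p$ we also have $\|V^{-1}\|\le1/k$.
Therefore
\[
\|\bar VV^{-1}-\rho_\infty\|\le\frac1k\,\|\bar V-\rho_\infty V\|
\le\frac1k\Big(\frac12|m-\nu N_c|+2I'+3\Big).
\]
In eq.~(\ref{D}), let $\bar VV^{-1}-\rho_\infty$ act to the left, on $\Omega_8\Psi_p$. By
eq.~(\ref{count}) the result tends to zero in norm. On the right,
$\|q_{lj}\Psi_p\|\le\|(N_c+m)\Psi_p\|={\cal O}(N_c)$. Hence
\[
Z_8D=\rho\,\me{p}{q_{11}-2q_{22}}{\Psi_p}+o(N_c).
\]

It remains to replace $\Psi_p$ by $p$. Write $\Psi_p-p=\sum_iE_{3i}\phi_i$ with
$\phi_i=E_{i3}C^{-1}(\Psi_p-p)$. Because $C\ge k+2$ outside the octet,
$\sum_i\|\phi_i\|^2\le1/(k+2)$. Then, with no sum over $j$,
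\[
\me{p}{q_{jj}}{\Psi_p-p}=-\me{p}{q_{3j}}{\phi_j}={\cal O}(\sqrt{N_c}).
\]
Thus $D=\rho\,\delta+o(N_c)$. The moments $\delta$ and $\bd$ are themselves of order $N_c$,
so to leading order
\beq
g=\frac1{\sqrt{N_c}}\left(\frac{\bd}{\sqrt\rho}+\delta\sqrt\rho\right),\qquad
g^2\ge\frac{4\,\delta\,\bd}{N_c}\,.
\label{largeN}\eeq
The inequality is $(x+y)^2\ge4xy$.

Eq.~(\ref{largeN}) sums the entire Fock expansion in terms of parton distributions. As
$\rho\to0$ the coupling vanishes, because $|\bd|\le2\bar m$. This is the non-relativistic
zero found in Refs.~\cite{DPP,Pr04}. At any other $\rho$ it vanishes only if
$\bd=-\rho\,\delta$. {\bf At large $N_c$, a cancellation requires the antiquarks to be
polarized against the quarks.} The data (\ref{data}) give them the same sign, and then the
bound holds whatever the number of pairs.

Setting $N_c=3$ in eq.~(\ref{largeN}) would give about 30 MeV. Ref.~\cite{D06} rightly warns
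against such a step, so in the other two cases I keep $N_c=3$ from the start.

\paragraph{Three colours, five quarks.} This is the approximation behind the published
estimates. Leaving out the exchange diagrams, which were found to be
negligible~\cite{L06}, the result of Refs.~\cite{DP05,L06} is, up to an overall sign,
\begin{gather}
g=\frac65\sqrt{\frac35}\;\frac{v-28K_{3\sigma}}{\sqrt{{\cal N}_N{\cal N}_\Theta}},\qquad
v=7K^A_{\pi\pi}+5K^A_{\sigma\sigma}-8K^A_{33},\label{DP}\\
{\cal N}_N=9+\frac{18}5\,(11K_{\pi\pi}+23K_{\sigma\sigma}),\qquad
{\cal N}_\Theta=\frac{36}5\,(K_{\pi\pi}+K_{\sigma\sigma}).\label{norms}
\end{gather}
Here $K_{\sigma\sigma}$ and $K_{\pi\pi}$ are the weights of scalar and pseudoscalar pairs,
$K_{33}$ is the part of $K_{\pi\pi}$ with $\pi^0$ quantum numbers, and $K_{3\sigma}$
describes the $\sigma$--$\pi^0$ interference. The superscript $A$ means that the integrand is
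also weighted with the polarization of a valence quark. This polarization is 1 in the
non-relativistic limit, and I assume it lies between 0 and 1. Then
\beq
0\le K^A_{33}\le K^A_{\pi\pi}\le K_{\pi\pi},\qquad 0\le K^A_{\sigma\sigma}\le K_{\sigma\sigma}.
\label{Kineq}\eeq

We need the value of $\bd$ in this wave function, including its sign. There are two sectors
with $m=1$. The first, $\Psi_0$, has $I=0$, $\mu=2$ and $\Omega_8=2/3$. The second, $\Psi_1$,
has $I=1$, $\mu=0$ and $\Omega_8=4/5$. Only $\Psi_0=|I\!=\!0\rangle|\bar d\rangle$ generates
$\Theta$, so only this sector is needed on the right in eq.~(\ref{gB}).

Put $\omega=\sum_lq_{l2}|I\!=\!0\rangle|\bar l\rangle$. The quark part of $B_{11}$
annihilates $\Psi_0$. The quark part of $B_{22}$ turns it into $\omega$ divided by the
eigenvalue of $V$, which is 2 for the $I=0$ part of $\omega$ and 4 for its $I=1$ part. Define
\[
h_0=\me{\Psi_0}{q_{11}+q_{22}}{\Psi_0},\qquad h_1=\me{\Psi_1}{q_{11}-q_{22}}{\Psi_0}.
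\]
Then $\langle\Psi_0|\omega\rangle=h_0/2$ and $\langle\Psi_1|\omega\rangle=-3h_1/2$. The factor
3 appears because $\bar d$ has probability $1/3$ in the doublet with $I=1$. With $\bar\sigma$
the value of $\sigma$ for the antiquark, eqs.~(\ref{anti}) and (\ref{D}) become
\beq
Z_8\bd=-\frac89\,\me{\Psi_0}{\bar\sigma}{\Psi_0},\qquad Z_8D=-\frac29\,h_0+\frac25\,h_1 .
\label{one}\eeq

Now take the part of the state in which the valence quarks form a proton and the pair is
$[(u\bar u+d\bar d)\,w_0+(u\bar u-d\bar d)\,w_3]/\sqrt2$. Here $w_0$ and $w_3$ are spin and
momentum wave functions, with $\|w_0\|^2=K_{\sigma\sigma}$. In the published wave function the
helicity of a pair comes only from the interference $L={\rm Re}\,\me{w_0}{\sigma}{w_3}$, which
is the same for its quark and its antiquark~\cite{L7Q,Lq}.

Recoupling the isospins gives the amplitudes $(w_0-w_3)/2$ for $I=0$ and
$(3w_0+w_3)/(2\sqrt3)$ for $I=1$. Between these two flavour states, $\tau_3$ has the matrix
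element $1/\sqrt3$ for the valence nucleon and $-1/\sqrt3$ for the quark of the pair. The valence
nucleon has isoscalar and isovector axial charges 1 and $5/3$. Hence
\[
\me{\Psi_0}{\bar\sigma}{\Psi_0}=-\frac L2,\qquad
h_0=\frac{K^A_{\sigma\sigma}}4-\frac L2+\ldots,\qquad
h_1=\frac{5K^A_{\sigma\sigma}}{12}+\frac L6+\ldots,
\]
where the dots stand for terms with $K^A_{\pi\pi}$ and $K^A_{33}$.

Scalar pairs contribute $\frac{23}{30}K_{\sigma\sigma}$ to $Z_8$ and
$\frac1{15}K_{\sigma\sigma}$ to $\rho Z_8$. The normalization in eq.~(\ref{norms}) is thus
${\cal N}_N=108Z_8$, with $\rho={\cal N}_\Theta/{\cal N}_N$. Eq.~(\ref{one}) now gives
\[
{\cal N}_N\,\bd=48L,\qquad
{\cal N}_N(\bd+D)=\frac{12}5\,\big(5K^A_{\sigma\sigma}+28L+\ldots\big).
\]
Inserted into eq.~(\ref{main}), this reproduces the prefactor and the coefficients 5 and 28 of
eq.~(\ref{DP}), which is an independent check of the sum rule. It also identifies
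$L=-K_{3\sigma}$. We can therefore rewrite eq.~(\ref{DP}) as
\beq
g=\sqrt{\frac3{20}}\;\frac{\frac75\,\bd+\frac13\,r\rho}{\sqrt\rho},\qquad
\bd=-\frac{48K_{3\sigma}}{{\cal N}_N},\qquad r=\frac{v}{K_{\pi\pi}+K_{\sigma\sigma}} .
\label{five}\eeq

Ref.~\cite{DP05} has $K^A=K$, with $K_{\pi\pi}=0.0623$, $K_{\sigma\sigma}=0.0284$,
$K_{33}=0.0372$ and $K_{3\sigma}=0.0333$. These numbers mean $\rho=0.047$, $r=3.1$ and
\[
\bd=-0.12 .
\]
The two terms in the numerator of eq.~(\ref{five}) are $-0.162$ and $+0.049$, and they give the
published $|g|=0.20$. The relativistic corrections of Ref.~\cite{L06}, which bring the width to
2 MeV, leave the sign of $K_{3\sigma}$ unchanged. {\bf The published wave function has a polarized
sea of the sign opposite to the measured one.} This sign is also opposite to that found for the
soliton at rest~\cite{DPPPW}; I have not traced the origin of the difference.

For $\bd>0$ one gets a bound without knowing the profile of the mean field. Eq.~(\ref{Kineq})
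implies $r\ge-1$. Eq.~(\ref{norms}) implies $\rho\le\frac2{11}P_5$, where $P_5<1$ is the $5Q$
probability in the nucleon. At $r=-1$ the expression for $g$ in eq.~(\ref{five}) decreases with
$\rho$, so
\beq
g>\sqrt{\frac{33}{40}}\left(\frac75\,\bd-\frac2{33}\right).
\label{b1}\eeq
The central value (\ref{data}) gives
\beq
\Gamma_\Theta>2.2\ {\rm MeV}.
\eeq
If $P_5\le1/2$, the same argument gives more than 6 MeV. When $r>0$, the two terms of
eq.~(\ref{five}) add, and for every $\rho$
\beq
g^2\ge\frac7{25}\,r\,\bd .
\label{b2}\eeq
For the published $r=3.1$ this means $\Gamma_\Theta>14$ MeV. If $\bd$ is lowered by one standard
deviation, the bounds (\ref{b1}) and (\ref{b2}) become about 0.7 and 10 MeV.

\paragraph{Three colours, any number of pairs.} Can higher Fock components restore the
cancellation? For one class of states this can be answered exactly. Take a static hedgehog, so that
spin equals isospin. Let every quark, valence or sea, be in an $s$-wave with the spin-flavour function
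of the valence level, $(u\!\uparrow+\,d\!\downarrow)/\sqrt2$ in our orientation. Allow a common factor
$\alpha>0$ in the axial charge of the quarks, to represent its relativistic reduction. The radial
functions, the hedgehog state of the antiquarks and the weights of all Fock components are arbitrary.

Flavour now determines helicity: $q_{l1}\Psi=\alpha V_{l1}\Psi$ and $q_{l2}\Psi=-\alpha V_{l2}\Psi$.
The quark part of the middle expression in eq.~(\ref{gB}) is therefore
$\alpha\,(\me{n}{\bar V_{21}}{\Psi}+\me{p}{\bar V_{22}}{\Psi})$. Since $\bar V$ conserves spin, only
$\Psi_p$ contributes, and this equals $\alpha\,\me{p}{\bar V_{11}}{\Psi_p}$. In each sector
$\bar u=(2m-\mu)/3$, so
\beq
D=\frac{2\alpha}9\,\langle2m-\mu\rangle .
\eeq

The flavour density matrix of the quarks is a multiple of the unit matrix. At fixed $\lambda'$, the
two sectors (\ref{mu}) thus occur in $\Psi_p$ in proportion to the number of quark multiplets of isospin
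$I$. That number is proportional to $(2I+1)/[(\lambda_1+1)!\,\lambda_2!]$. After multiplication by
$\Omega_8$, the weights of the two sectors in the proton are proportional to $(2I+1)(\mu+3)$.

Put $t=I'+\frac12\le\frac{m+1}2$, so that $2I+1=2t\pm1$ and $\mu=\frac{m+1}2\mp t$. Let square brackets
denote the mean over the two sectors with the weights $2I+1$. Then
\[
[\mu]=\frac m2,\qquad[\mu^2]=\frac{m^2-1}4+t^2\le\frac{m(m+1)}2 ,
\]
and consequently
\[
[(\mu+3)(2m-\mu)]\ge\frac{m(m+8)}2\ge9\,[\mu].
\]
Summing over $\lambda'$ gives $\langle2m-\mu\rangle\ge9\rho$, that is, $D\ge2\alpha\rho$. For $\bd>0$,
eq.~(\ref{main}) then yields
\beq
g^2\ge\frac65\,\alpha\,\bd .
\label{b3}\eeq
For the central value (\ref{data}) this is $\Gamma_\Theta>20\,\alpha$ MeV, however the probability is
spread over the $3Q,5Q,7Q,\ldots$ components.

\bigskip

These results have three limitations. First, I have not proved $D\ge0$ for an arbitrary mean field with
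many pairs at $N_c=3$. In that generality only the sum rule (\ref{main}) and the alternative (\ref{alt}) are
established. Second, the bounds concern baryons obtained by projection from one mean-field state. They are
not theorems of QCD, and they do not cover the rest-frame calculations~\cite{LKG,YKG}. Third, they refer to
zero momentum transfer, as does the 2 MeV estimate. For the published wave function, Ref.~\cite{Lq} estimates
that the momentum transfer lowers the width by a factor of 10 to 23. I do not bound this factor, so a physical
width below 1 MeV is not excluded.

In summary, the $\Theta^+\to KN$ coupling in the RMFA obeys an exact sum rule whose antiquark term is the
measured moment $\Delta\bar u-2\Delta\bar d$. At large $N_c$ the sum rule closes on parton distributions and
gives the bound (\ref{largeN}). At $N_c=3$ it gives the bounds (\ref{b1}) and (\ref{b2}) in the five-quark
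approximation, and the bound (\ref{b3}) for a class of states with any number of pairs. With the measured sea,
the quantity estimated at 2 MeV exceeds that value in each case, and for the published proportions of pairs it
exceeds 14 MeV. To meet the experimental limits, such a pentaquark would have to owe its narrowness to form
factors or to $SU(3)$ breaking, since the smallness of the nucleon's five-quark component is not enough.

\end{document}
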